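\documentclass[12pt,fleqn]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\ro}{\varrho}
\newcommand{\E}{\mathcal E}
\newcommand{\K}{\mathcal K}
\newcommand{\M}{\mathcal M}
\newcommand{\I}{\mathcal I}
\newcommand{\hU}{\widehat U}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\title{\bf Asymmetric critical $p$-Laplacian problems at resonance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We show that the Dirichlet problem for $-\Delta_p u=\lambda|u|^{p-2}u+u_+^{p^*-1}$ in a smooth bounded domain of $\R^N$, $N\ge p^2$, has a nontrivial solution for every $\lambda>0$. The same holds for its Trudinger--Moser analog when $p=N$. This answers a question of Perera, Yang and Zhang. When $N$ is equal or close to $p^2$, we find infinitely many solutions for every $\lambda$ above the first eigenvalue, by a linking argument with a large number of bubbles.
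\end{abstract}

\section{Introduction}

Elliptic problems whose nonlinearity behaves differently at $+\infty$ and $-\infty$ go back to Ambrosetti and Prodi \cite{AP}. One-sided critical growth was treated for the Laplacian by de Figueiredo and Yang \cite{dFY} and Calanchi and Ruf \cite{CR}, among others. Perera, Yang and Zhang \cite{PYZ} studied the quasilinear problem
\begin{equation}\label{P}
-\Delta_p u=\lambda|u|^{p-2}u+u_+^{p^*-1}\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega,
\end{equation}
where $\Omega\subset\R^N$ is a smooth bounded domain, $1<p<N$ and $p^*=Np/(N-p)$. Let $\lambda_1<\lambda_2\le\cdots$ be the eigenvalues of $-\Delta_p$ defined by the $\mathbb Z_2$-cohomological index, and let $\varphi_1>0$ be a first eigenfunction. If $N\ge p^2$, there is a positive solution for $0<\lambda<\lambda_1$ (see \cite{GV}), and $-\varphi_1$ is a solution for $\lambda=\lambda_1$. In \cite{PYZ} a nontrivial solution was found for $\lambda_k<\lambda<\lambda_{k+1}$, and the case $\lambda=\lambda_k$ was posed as an open question. We settle it in the whole range of dimensions.

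\begin{theorem}\label{T1}
If $N\ge p^2$, then problem \eqref{P} has a nontrivial solution for every $\lambda>0$.
\end{theorem}

The dimension hypothesis cannot simply be dropped. Solutions are nonnegative when $\lambda<\lambda_1$, so for $p=2$ and $\lambda\le\lambda_1/4$ there is no nontrivial one in a ball of $\R^3$ (see Brezis and Nirenberg \cite{BN}).

The same question was raised in \cite{PYZ} for $p=N$ and the problem
\begin{equation}\label{PN}
-\Delta_N u=\lambda|u|^{N-2}u\,e^{u_+^{N'}}\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega,
\end{equation}
where a prime denotes the conjugate exponent. The range $0<\lambda\le\lambda_1$ is again known (see \cite{Ad,PYZ}).

\begin{theorem}\label{T2}
If $N\ge2$, then problem \eqref{PN} has a nontrivial solution for every $\lambda>0$.
\end{theorem}

The closest results at resonance concern the odd nonlinearity $|u|^{p^*-2}u$. Degiovanni and Lancelotti \cite{DL} covered the eigenvalues under the condition
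\begin{equation}\label{DL}
N^2(N-p^2)>p^2(N-p),
\end{equation}
by concentrating one bubble near the boundary. For $p=2$, $N=4$, see Clapp and Weth \cite{CW} and the recent preprint of He, Liu, Wei and Wu \cite{HLWW}. We borrow the boundary construction of \cite{DL} to prove Theorem \ref{T2}, and Theorem \ref{T1} under \eqref{DL}. The remaining dimensions, which include $N=p^2$, require a different method. It gives more.

\begin{theorem}\label{T3}
If $0\le(N-p^2)(N-p)<p(p-1)$ and $\lambda>\lambda_1$, then problem \eqref{P} has infinitely many solutions.
\end{theorem}

The proof uses no information on the higher eigenvalues. We place many positive bubbles in a small negative background. For the background they act as holes, which raise the first eigenvalue from $\lambda_1$ to $\lambda$, as in Cioranescu and Murat \cite{CM}. The background has one sign, so its energy is convex in $|u|^p$, an observation of D\'\i az and Sa\'a \cite{DS}. We extend this convexity across the holes and use it in place of a Lyapunov--Schmidt reduction. Taking the number of bubbles as a large parameter follows Wei and Yan \cite{WY}. Maximizing over the positions of many peaks, and comparing configurations that differ by one peak, follows Lin, Ni and Wei \cite{LNW} and Cerami, Passaseo and Solimini \cite{CPS}.

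From now on $\lambda>\lambda_1$. We write $\|u\|=\|\nabla u\|_p$ and $Q(u)=\int_\Omega(|\nabla u|^p-\lambda|u|^p)$. The functionals of \eqref{P} and \eqref{PN} are
\[
\Phi(u)=\frac1pQ(u)-\frac1{p^*}\int_\Omega u_+^{p^*},\qquad
\Phi(u)=\frac1N\|u\|^N-\lambda\int_\Omega\int_0^u|s|^{N-2}s\,e^{s_+^{N'}}ds\,dx.
\]
A $(\mathrm C)_c$ sequence is one with $\Phi(u_j)\to c$ and $(1+\|u_j\|)\Phi'(u_j)\to0$. Let $\M$ be the unit sphere of $W^{1,p}_0(\Omega)$, let $\Psi(u)=\|u\|^p/\|u\|_p^p$, and let $i$ be the cohomological index. If $\lambda_k<\lambda_{k+1}$, then $\M\cap\{\Psi<\lambda_{k+1}\}$ has index $k$. Moreover, $\M\cap\{\Psi\le\lambda_k\}$ contains a compact symmetric set of index $k$ that is bounded in $L^\infty$ (see \cite[Theorem 2.3]{DL} and \cite{PYZ}).

\begin{proposition}[\cite{YP}; see {\cite[Theorem 1.5]{PYZ}}]\label{link}
Let $A_0,B_0\subset\M$ be disjoint, nonempty, closed and symmetric, with $i(A_0)=i(\M\setminus B_0)<\infty$. Let $v_0\in\M\setminus A_0$ and $R>r>0$. Let $X$ be the set of all $u=sw+tv_0$ with $w\in A_0$, $s,t\ge0$, $\|u\|\le R$, and let $X_0$ be the part where $t=0$ or $\|u\|=R$. If $\sup\Phi(X_0)\le\inf\Phi(rB_0)$ and $\sup\Phi(X)<\infty$, then there is a $(\mathrm C)_c$ sequence with $\inf\Phi(rB_0)\le c\le\sup\Phi(X)$.
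\end{proposition}

For $p<N$, let $U=c_{N,p}(1+|x|^{p'})^{-(N-p)/p}$ solve $-\Delta_pU=U^{p^*-1}$, and put $c^*=\frac1N\int_{\R^N}U^{p^*}$.

\begin{proposition}\label{quant}
If $p<N$, every $(\mathrm C)_c$ sequence has a subsequence converging weakly to a solution $u$ of \eqref{P} with $c-\Phi(u)\in\{0,c^*,2c^*,\dots\}$.
\end{proposition}

Indeed, the sequence is bounded by the first part of the proof of \cite[Lemma 2.1]{PYZ}, which applies to every $c$. Along a subsequence the gradients converge a.e.\ and the weak limit $u$ is a solution. Then $u_j-u$ is a weakly null Palais--Smale sequence for $\lambda=0$ at the level $c-\Phi(u)$ (see \cite{MW}). Testing with its negative part shows that this part tends to $0$. By Mercuri and Willem \cite[Theorem 1.2]{MW}, the level of such a sequence is a finite sum of energies of positive $D^{1,p}(\R^N)$ solutions of $-\Delta_pv=v^{p^*-1}$. These are translates and dilates of $U$, by Sciunzi \cite{Sc} and V\'etois \cite{Ve}.

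Finally, for vectors or scalars put
\[
D(X,Y)=\tfrac1p|X+Y|^p-\tfrac1p|X|^p-|X|^{p-2}X\cdot Y\asymp(|X|+|Y|)^{p-2}|Y|^2.
\]
Let $Y_0,\dots,Y_{N+1}$ denote $U$ and its derivatives under dilation and translations.

\begin{proposition}[Figalli--Zhang {\cite[Lemma 2.1 and Proposition 3.8]{FZ}}]\label{FZ}
Let $p^*>2$. There is $\kappa_0>0$ such that
\[
\int_{\R^N}D(\nabla U,\nabla\varphi)\ge(1+\kappa_0)\frac{p^*-1}2\int_{\R^N}U^{p^*-2}\varphi^2
\]
for all sufficiently small $\varphi\in D^{1,p}(\R^N)$ with $\int U^{p^*-2}Y_l\varphi=0$ for every $l$.
\end{proposition}

We also use freely the Harnack inequality, the $C^{1,\alpha}$ estimates of \cite{Li,To}, and Picone's inequality \cite{AH}.

\section{Proof of Theorem \ref{T1}}

Choose $k$ with $\lambda_k\le\lambda<\lambda_{k+1}$. The following lemma covers both problems. Put $\mu=p^*$ if $p<N$ and $\mu=N+N'$ if $p=N$, so that $\Phi(u)\le\frac1pQ(u)-c\int u_+^\mu$.

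\begin{lemma}\label{one}
For every small $d>0$ there is a ball $B\subset\Omega$ of radius $d$ with the following property. If $v_0\in\M$ is nonnegative and vanishes outside $B$, then there is a $(\mathrm C)_c$ sequence with
\[
0<c\le Cd^{N\mu/(\mu-p)}+\sup_{t\ge0}\Phi(tv_0),
\]
where $C$ is independent of $d$ and $v_0$.
\end{lemma}

\begin{proof}
Let $E\subset\M\cap\{\Psi\le\lambda_k\}$ be the compact set from the introduction. For $v\in E$, solve $-\Delta_pw=|v|^{p-2}v$ in $W_0^{1,p}(\Omega)$. Testing with $w$ and with $v$ gives
\[
\|w\|^p\le\|v\|_p^{p-1}\|w\|_p,\qquad\|v\|_p^p\le\|w\|^{p-1}\|v\|.
\]
Hence $\Psi(w)\le\Psi(v)$, with equality only if $w$ is a multiple of $v$, and thus an eigenfunction. The functions $w/\|w\|$ form a compact symmetric set $E'$ of index at least $k$, bounded in $C^1(\overline\Omega)$. On $E'$ we have $Q\le0$. If $Q(w)=0$, then $w$ is an eigenfunction for $\lambda>\lambda_1$, so it changes sign. By compactness, $-Q(w)+\int w_+^\mu\ge c>0$ on $E'$.

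Center $B$ at distance $3d$ from $\partial\Omega$. Multiply the elements of $E'$ by a cutoff that is $0$ on $B$ and $1$ outside the doubled ball, and normalize. Call the resulting set $A_0$. On the doubled ball $|w|\le Cd$, so $\|w\|^p$, $\|w\|_p^p$ and $\int w_+^\mu$ change by $O(d^N)$. Thus $A_0$ misses $B_0=\M\cap\{\Psi\ge\lambda_{k+1}\}$ and has index $k$. Each $w\in A_0$ satisfies either $Q(w)\le-c$, or both $Q(w)\le Cd^N$ and $\int w_+^\mu\ge c$. Therefore $\Phi(sw)\le Cd^{N\mu/(\mu-p)}$ for $s\ge0$, and $\Phi(sw)\to-\infty$ uniformly as $s\to\infty$.

By the Sobolev or Trudinger--Moser inequality, $\inf\Phi(rB_0)>0$ for a small $r$ independent of $d$. Since $\Phi(sw+tv_0)=\Phi(sw)+\Phi(tv_0)$, Proposition \ref{link} applies for small $d$ and large $R$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T1}]
Assume \eqref{DL}, and put $\gamma=(N-p)/(p-1)>p$. Let $v_0$ be the normalized bubble of scale $\eps\ll d$, cut off in $B$. The usual estimates (see \cite[(2.9)--(2.11)]{PYZ}) give
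\[
\sup_{t\ge0}\Phi(tv_0)\le c^*+C(\eps/d)^\gamma-c\eps^p.
\]
If $\eps$ is a small fixed multiple of $d^{\gamma/(\gamma-p)}$, the right side is at most $c^*-cd^{p(N-p)/(N-p^2)}$. The error in Lemma \ref{one} is $Cd^{N^2/p}$, which is of smaller order by \eqref{DL}. So there is a Cerami sequence at a level in $(0,c^*)$, and Proposition \ref{quant} gives a nontrivial solution.

Suppose that \eqref{DL} fails. Put $x=1-p/N$ and $\delta=N-p^2$, so that $0\le\delta\le xp^2/N\le x$. Then
\[
1-\frac1p=x-\frac\delta{pN}\ge x\Big(1-\frac1{pN}\Big)>x^2.
\]
Hence $\delta(N-p)\le p^2x^2<p(p-1)$, and Theorem \ref{T3} applies.
\end{proof}

\section{Proof of Theorem \ref{T2}}

\begin{proof}[\bf Proof of Theorem \ref{T2}]
Let $\omega=|S^{N-1}|$ and $\alpha_N=N\omega^{1/(N-1)}$. By \cite[Lemma 3.2]{PYZ}, a $(\mathrm C)_c$ sequence with $0<c<\alpha_N^{N-1}/N$ has a subsequence converging weakly to a nontrivial solution. Take the center of $B$ as the origin, and apply Lemma \ref{one} to the Moser function
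\[
v_0(x)=(\omega L)^{-1/N}\min\{L,\log_+(d/|x|)\},\qquad L=C_1d^{-N'}.
\]
Let $t^{N'}\ge\alpha_N(1-1/L)$. Integrating only over $|x|<de^{-L}$, we get
\[
\lambda\int_\Omega v_0^Ne^{(tv_0)^{N'}}\ge\frac{\lambda d^NL^{N-1}}{Ne^N}=\frac{\lambda C_1^{N-1}}{Ne^N}>1
\]
for a large fixed $C_1$. So $\Phi(tv_0)$ is decreasing for these $t$. Since $\Phi(tv_0)\le t^N/N$,
\[
\sup_{t\ge0}\Phi(tv_0)\le\frac{\alpha_N^{N-1}}N\Big(1-\frac1L\Big)^{N-1}\le\frac{\alpha_N^{N-1}}N-cd^{N'}.
\]
The error in Lemma \ref{one} is $Cd^{N^2}=o(d^{N'})$, so the level lies in the required interval for small $d$.
\end{proof}

\section{Proof of Theorem \ref{T3}}

We first define a convex model energy in which bubbles are replaced by poles. We then maximize its minimum over the positions and sizes of the poles (Lemma \ref{max}). Finally we compare it with $\Phi$, with a total error smaller than the contribution of a single pole.

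Put
\[
\gamma=\frac{N-p}{p-1},\qquad\beta=\gamma-p=p\gamma-N,\qquad q=\frac{p^2}\gamma,\qquad\Gamma(y)=\frac{|y|^{-\gamma}}\gamma.
\]
The hypothesis reads $0\le\beta(N-p)<p$. It implies $N<p^2+1$, and hence $p^*>2$ and $p-1<q\le p$. It also implies $\beta<p+1$, because $N-p\ge\max\{2-p,p^2-p\}\ge p/(p+1)$.

Let $B_r$ be the ball of radius $r$ about $0$, and let $A=B_{1/2}\setminus B_{1/4}$. We write $(Z)_A$ and $(Z)_R$ for the means of $Z$ over $A$ and over $\partial B_R$. Fix a smooth radial cutoff $\chi$, equal to $0$ on $B_1$ and to $1$ outside $B_2$, and put $\chi_r=\chi(\cdot/r)$. We will fix small constants $\eta,\theta_0,\delta_0$ and large constants $K,M$, in this order. Limits refer to a parameter $\ro\to0$, and we pass to subsequences freely. We put $h=\ro^{N-p}$.

Let $d(s)=(1+|s|)^{p-2}s^2$, and let $H(r,s)$ be either $r^{-\gamma}d(r^\gamma s)$ or $\min\{1,r_*/r\}r^\gamma s^2$, with any $r_*>0$. In both cases $rH_r\ge cH$. Integrating $\frac d{dr}H(r,Z(r))$ and using Young's inequality gives the Hardy inequality
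\begin{equation}\label{hardy}
\int_{r_1}^{r_2}H(r,Z)\frac{dr}r\le C\int_{r_1}^{r_2}H(r,rZ')\frac{dr}r+CH(r_2,Z(r_2)),
\end{equation}
with $C=C(N,p)$. We will apply it along rays.

\begin{lemma}\label{gap}
There are $L_0>1$ and $\kappa\in(0,1)$, depending only on $N$ and $p$, such that
\[
\frac1{p^*}\int_{\R^N}\big[(U+\varphi)_+^{p^*}-U^{p^*}-p^*U^{p^*-1}\varphi\big]\le(1-\kappa)\int_{\R^N}D(\nabla U,\nabla\varphi)
\]
whenever $\varphi\in D^{1,p}(\R^N)$, the last integral is sufficiently small, and
\begin{equation}\label{orth}
\int_{B_{L_0}}U^{p^*-2}Y_l\varphi=0,\qquad l=0,\dots,N+1.
\end{equation}
\end{lemma}

\begin{proof}
By H\"older's inequality, $\|\nabla\varphi\|_p^{\max\{2,p\}}\le C\int D(\nabla U,\nabla\varphi)$. Fix $\varphi^l\in C_0^\infty(\R^N\setminus\{0\})$ dual to the $Y_l$ in $L^2(U^{p^*-2})$. By \eqref{orth}, Proposition \ref{FZ} applies to $\varphi-\sum c_l\varphi^l$, where $|c_l|/\|\varphi\|_{L^2(U^{p^*-2})}$ is as small as we wish if $L_0$ is large. Convexity in $Y$ gives
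\[
D(X,Y+Y')\le(1+\sigma)D(X,Y)+C_\sigma D(X,Y'),\qquad\sigma>0.
\]
So $\varphi$ itself satisfies the inequality of Proposition \ref{FZ} with $\kappa_0/2$. The left side in the lemma is at most $(1+\sigma)\frac{p^*-1}2\int U^{p^*-2}\varphi^2+C_\sigma\|\nabla\varphi\|_p^{p^*}$. Since $p^*>\max\{2,p\}$, the claim follows.
\end{proof}

For $w=a\Gamma+Z$ with $a\ge0$, define the renormalized Dirichlet energy
\[
I_R(w)=\int_{B_R}D(a\nabla\Gamma,\nabla Z)+T_R(w),\qquad T_R(w)=-\omega a^{p-1}(Z)_R-\frac\omega pa^p\Gamma(R).
\]
Since $\Gamma$ is $p$-harmonic away from $0$, we have $I_R(w)-I_1(w)=\frac1p\int_{B_R\setminus B_1}|\nabla w|^p$.

\begin{lemma}\label{supp}
Let $R\ge1$, $(Z)_A=-b\le0$ and $a=\theta b$, where $\theta>0$ is small in terms of $N$ and $p$. Then
\[
T_R(w)\ge\frac\omega{p'}\theta^{p-1}b^p+\frac{\omega\theta^{p-1}(|w|^p)_R}{p(1-\theta\Gamma(R))^{p-1}}-\frac\kappa2\int_{B_R\setminus B_{1/4}}D(a\nabla\Gamma,\nabla Z),
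\]
with equality if $Z\equiv-b$.
\end{lemma}

\begin{proof}
We may assume $b=1$. Write $Z=-1+\theta z$ and $\sigma=1-\theta\Gamma(R)$. On $\partial B_R$,
\[
\tfrac1p|w|^p=\tfrac1p\sigma^p-\sigma^{p-1}\theta z+D(\sigma,-\theta z).
\]
So the first two terms on the right in the lemma exceed $T_R(w)$ by exactly
\[
\omega(\theta/\sigma)^{p-1}\big(D(\sigma,-\theta z)\big)_R\le C\theta^{p-1+\min\{p,2\}}(d(z))_R.
\]
It remains to see that $(d(z))_R\le C\int_{B_R\setminus B_{1/4}}D(\nabla\Gamma,\nabla z)$. For $R=1$ this is the Poincar\'e and trace inequality for $d$, which is comparable to a convex doubling function. For $R>1$, add Jensen's inequality along rays, in the variable $\Gamma(r)\in(0,1/\gamma)$.
\end{proof}

Define
\[
k_0=\frac{p-1}q\,\omega\theta_0^{p-1-q},\qquad e_\theta(b)=\omega\theta^{p-1}b^p-k_0(\theta b)^q,\qquad e_0=e_{\theta_0}(1)>0.
\]
The function $\theta\mapsto e_\theta(1)$ has its unique maximum at $\theta_0$. The function $\frac\omega{p'}\theta_0^{p-1}b^p-k_0(\theta_0b)^q$ is minimal at $b=1$. So for $\theta=\theta_0$, Lemma \ref{supp} gives
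\begin{equation}\label{low}
I_R(w)-k_0a^q\ge e_0+\frac{\omega\theta_0^{p-1}}p\Big[\frac{(|w|^p)_R}{(1-\theta_0\Gamma(R))^{p-1}}-1\Big]+\frac12\int_{B_R}D(a\nabla\Gamma,\nabla Z).
\end{equation}

The pole $a\Gamma$ stands for the bubble
\[
U_a(y)=\frac a\gamma\big(\eps_a^{p'}+|y|^{p'}\big)^{-(N-p)/p},\qquad\eps_a=\eps a^{p/\gamma}.
\]
With $t=\gamma c_{N,p}(\eps^\gamma/h)^{1/p}$, the function $tU_a(x/\ro)$ is the Sobolev dilate of $U$ of scale $\ro\eps_a$. As $R\to\infty$, the integral $\int_{B_R}(1+|y|^{p'})^{p-N}$ equals $c-\omega R^{-\beta}/\beta+O(R^{-\beta-p'})$ if $\beta>0$, and $\omega\log R+c+O(R^{-p'})$ if $\beta=0$. We may therefore define $\eps=\eps(\ro)$ by setting $\ro^p\eps^{-\beta}$, respectively $\ro^p\log(1/\eps)$, equal to the positive constant for which
\[
\frac{\lambda\ro^p}p\int_{B_1}U_a^p=g(a)+O(\eps^{p'}a^p),\qquad g(a):=k_0a^q+\ro^pa^p(k_1-k_2\log a),
\]
for $0<a\le1$. Here $k_1,k_2$ are constants, with $k_2=0$ if $\beta>0$ and $k_2>0$ if $\beta=0$. For small $\ro$, the function $g$ is increasing on $[0,1]$ and strictly concave in $a^p$, and $g(a)/a^p\to\infty$ as $a\to0$.

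Call a sequence $V\in(0,1+\delta_0]$ \emph{balanced} if $V\ge1-\delta_0$ when $\beta>0$, and if $\ro^p\log V\to0$ when $\beta=0$. Put $\tau=1$ in the first case and $\tau=\ro^p$ in the second. For balanced $V$ we have $g(a)=k_0a^q+o(V^p)$ uniformly for $a\le V$, and
\begin{equation}\label{small}
\eps=o(\tau hV^p),\qquad t^{p^*-p}=c\,\eps^{p'}\ro^{-p}=o(\eps).
\end{equation}
For $\beta>0$, the first relation is exactly the hypothesis $p/\beta>N-p$. The second follows from it because $h^{p'-1}=\ro^\gamma\le\ro^p$.

We now describe the model near a pole. Put $\|z\|_*^2=\int_{B_1}|\nabla\Gamma|^{p-2}|\nabla z|^2$. Let $\K$ be the convex set of locally Lipschitz functions on $\overline B_1\setminus\{0\}$ such that
\[
(z)_A=0,\qquad|\nabla z|\le\eta|\nabla\Gamma|,\qquad\int_{B_1}|y|^{-1}|\nabla\Gamma|^{p-2}|\nabla z|^2\le M.
\]
They satisfy $|z|\le C\eta\Gamma\le\Gamma/2$. For $z\in\K$ and $|\theta-\theta_0|\le\delta_0$, set
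\[
f_{\theta,z}=(1-\chi_{1/2})(\zeta-1)-\chi_{1/2}(1-p\zeta)^{1/p},\qquad\zeta=\theta(\Gamma+z),
\]
\[
G(\theta,z)=I_1(f_{\theta,z})-\frac{\lambda\ro^p}p\int_{B_1}\big(|f_{\theta,z}|^p-\theta^p\Gamma^p\big).
\]
The point of this definition is that $f_{\theta,z}$ is affine in $z$ on $B_{1/2}$, while $|f_{\theta,z}|^p$ is affine in $z$ on $\partial B_1$. The last integral is bounded on $\K$. This follows from \eqref{hardy} and the Cauchy--Schwarz inequality, since $\int_{B_1}|y|^{p+1}\Gamma^p=C\int_0^1r^{p-\beta}dr<\infty$. Hence $G\ge\omega\theta^{p-1}(1-C\theta)>0$ for small $\ro$.

We call $bf_{\theta,z}$, with $b\ge0$, a \emph{cell function}. It has the form required in Lemma \ref{supp}. The radial function $b(\theta\Gamma-1)$ is a cell function, whose $z$ vanishes on $B_{1/2}$ and is $O(\theta)$ in $C^1$.

\begin{lemma}\label{conv}
For small $\ro$, the function $G(\theta,z)-c\|z\|_*^2$ is convex on $\K$.
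\end{lemma}

\begin{proof}
Differentiate twice along a segment with direction $\dot z$. We have $|\nabla f|\asymp-\partial_rf\asymp\theta|\nabla\Gamma|$. The difference $f-(\zeta-1)$ is supported in $|y|\ge1/2$ and is of second order in $\zeta$. By the Poincar\'e and trace inequalities on $B_1\setminus B_{1/4}$, the second derivative of $I_1$ is thus at least $(c\theta^p-C\theta^{p+1})\|\dot z\|_*^2$.

The second derivative of the remaining term is bounded by $C\ro^p\int|f|^{p-2}\dot z^2$. Near $0$ we have $f\asymp\theta\Gamma$, and \eqref{hardy} bounds this integral by $C\|\dot z\|_*^2$. On the rest of each ray the slope of $f$ is bounded away from $0$, so $\int|f|^{p-2}dr\le C$. There $\sup\dot z^2\le C\int(\dot z^2+\dot z_r^2)\,dr$, which gives the same bound.
\end{proof}

A \emph{configuration} $\xi$ is a set of $m=|\xi|\ge0$ pairs $(x_i,\theta_i)$ with
\begin{equation}\label{conf}
|\theta_i-\theta_0|\le\delta_0,\qquad|x_i-x_j|\ge K\ro\quad(i\ne j),\qquad\operatorname{dist}(x_i,\R^N\setminus\Omega)\ge K\ro.
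\end{equation}
We allow $K$ to vary in a bounded range of large values. Let $P_m$ be the compact space of configurations with $m$ pairs. Let $\partial P_m$ be the part where equality holds somewhere in \eqref{conf}. Near a center $x_i$ we always use the coordinate $y=(x-x_i)/\ro$. The ball $|y|<1$ is the $i$th \emph{cell}. Put
\[
\Omega_r=\Omega\setminus\bigcup_i\overline{B_{r\ro}(x_i)},\qquad\phi_r=\prod_i\chi_{r\ro}(\cdot-x_i).
\]

A \emph{state} is a function $w$ that equals $b_if_{\theta_i,z_i}$ in the $i$th cell and $-v$ in $\Omega_1$. We require that $v\in W^{1,p}(\Omega_1)$, that $0\le v\le1+\delta_0$, that $v=0$ on $\partial\Omega$, and that the traces match on the cell boundaries. With $a_i=\theta_ib_i$, define
\[
\E(w)=\frac1p\int_{\Omega_1}(|\nabla v|^p-\lambda v^p)+h\sum_i\big[b_i^pG(\theta_i,z_i)-g(a_i)\big],\qquad F(\xi)=\min_w\E(w).
\]
The minimum exists by the direct method.

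In the variables $(v^p,b_i^p,b_i^pz_i)$ the states form a convex set, and each term of $\E$ is convex. For the cells this follows from Lemma \ref{conv}, since $b^pG$ is the perspective of $G$. The \emph{defect} of a term is its mean at two states $w,\hat w$ minus its value at their midpoint. If $w$ is a minimizer, the defects add up to at most $\frac12(\E(\hat w)-F(\xi))$.

Writing $|\nabla v|^p=v^p|\nabla\log v|^p$, we see that the Dirichlet integrand has defect at least $c\min\{v,\hat v\}^pD(\nabla\log v,\nabla\log(\hat v/v))$. Suppose that the integral of this defect tends to $0$ and that the Dirichlet integrals are bounded. Then H\"older's inequality gives
\begin{equation}\label{def1}
\int v^p\Big|\nabla\frac{\hat v}{v+\hat v}\Big|^p\le\int\min\{v,\hat v\}^p\,|\nabla\log(\hat v/v)|^p\to0.
\end{equation}
If $\beta>0$, the defect of the $i$th cell is at least
\begin{equation}\label{def2}
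ch\big(|b_i^p-\hat b_i^p|^2+\min\{b_i,\hat b_i\}^p\|z_i-\hat z_i\|_*^2\big)\ge ch\int_{\partial B_1}|v^p-\hat v^p|^2.
\end{equation}

In Lemmas \ref{basic}--\ref{rigid}, $w$ is a minimizer for a configuration $\xi$ with $mh\le C$.

\begin{lemma}\label{basic}
\begin{enumerate}
\item[(i)] $F(\xi)<0$, $v>0$, and $0\le-\Delta_pv\le\lambda v^{p-1}$, with equality on the right where $v<1+\delta_0$. If $V\ge\sup v$ is balanced, then $\int_{\Omega_1}|\nabla v|^p\le CV^p$.
\item[(ii)] Near each center, $v\asymp b_i$ on $B_9\setminus B_1$ and $\int_{B_9\setminus B_1}|\nabla v|^p\,dy\le Cb_i^p$.
\item[(iii)] $pF(\xi)\le-h\sum[(p-q)k_0a_i^q+k_2\ro^pa_i^p]$, with equality if $\sup v<1+\delta_0$.
\item[(iv)] For fixed $m\ge1$ the minimizer is unique. It and $F$ depend continuously on $\xi$ and $\ro$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Small multiples of a state with some $b_i>0$ have negative energy. For $m=0$, use $\varphi_1$. The differential inequalities are the Lewy--Stampacchia inequalities for a constant obstacle, and the strong maximum principle gives $v>0$. The last bound follows from $F<0$ and $G>0$.

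(ii) Since $v$ is $p$-superharmonic and $v\asymp b_i$ on $\partial B_1$, we have $v\ge cb_i$ on the annulus. Suppose that $s=\min_{\partial B_2}v>4b_i$. Replace $v$ by $\max\{v,s\}$ in $B_2\setminus B_1$, and put the matching radial function in the cell. The exterior energy drops by at least $chs^p$, with $c=c(N,p)$. The cell term grows by at most $Ch\theta_0^{p-1}s^p$, because $g$ is increasing. This is impossible for small $\theta_0$. The upper bounds now follow from the Harnack inequality, the maximum principle and the Caccioppoli inequality, as the trace on $\partial B_1$ has Lipschitz norm $O(b_i)$.

(iii) Differentiate $\E(sw)$ at $s=1$.

(iv) Vanishing defects force equal $b_i$, which are positive by (ii). They then force equal $z_i$ and a constant ratio $\hat v/v=1$. States for nearby parameters are identified by diffeomorphisms close to the identity that are similarities on the cells. Lipschitz factors close to $1$ restore the trace condition and the bound on $v$. Together with weak lower semicontinuity, this shows that $F$ is continuous and that weak limits of minimizers are minimizers. Convergence of the energies then gives strong convergence of $v$ in $W^{1,p}$ and of $z_i$ in $\|\cdot\|_*$.
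\end{proof}

We next describe how to insert a radial cell at $y=0$. Let $V\ge\sup v$ be balanced, let $R\ge2$ be fixed, and let $\sup_{B_R}v\le V'\le V$. Put
\[
b'=\frac{V'}{1-\theta\Gamma(R)},\qquad\psi=b'(1-\theta\Gamma).
\]
Use $-\psi$ in $B_1$, and replace $v$ by $\min\{v,\psi\}$ in $B_R\setminus B_1$. This gives a state provided that $\psi\le v$ on $\partial B_1$, and $\psi\ge v$ on the boundaries of the other cells within $B_R$. The new cell term and the increase of the exterior term add up to at most
\begin{equation}\label{cost}
h\Big[e_\theta(b')-\frac\omega p(\theta b')^p\Gamma(R)-\frac1p\int_\Sigma|\nabla\psi|^p+o(V^p)\Big].
\end{equation}
Here $\Sigma$ is the part of $B_R$ that lies in other cells or outside $\Omega$.

\begin{lemma}\label{dip}
If $V\ge\sup v$ is balanced, then $v\le(1-\eta\theta_0)V$ on the boundary of every cell. If $V=\sup v$ is balanced, then $|\{v>(1-\delta)V\}|\ge c_\delta>0$ for every $\delta>0$.
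\end{lemma}

\begin{proof}
Suppose that the first claim fails at the $i$th cell. Consider first $V=1$ and $\theta_i=\theta_0$. Since $|z_i|\le C\eta$ on $\partial B_1$, we have $v\ge1-C\eta\theta_0$ there. By \eqref{low}, the cell term divided by $h$ is at least
\[
e_0+\omega\theta_0^p\big(\Gamma(1)/p'-C\eta-C\theta_0\big)-o(1).
\]
Replace the cell as above, with $R=2$ and $V'=V$. This is allowed for small $\eta$. The bracket in \eqref{cost} is at most $e_0+\omega\theta_0^p(\Gamma(2)/p'+C\theta_0)+o(1)$. This contradicts minimality for small $\eta$ and $\theta_0$. By continuity, the contradiction persists for $|V-1|,|\theta_i-\theta_0|\le\delta_0$. If $\beta=0$, homogeneity reduces every balanced $V$ to $1$.

Now let $\delta<\eta\theta_0$. Then $(v-(1-\delta)V)_+\in W_0^{1,p}(\Omega_1)$, and $-\Delta_pv\le\lambda V^{p-1}$. Stampacchia's estimate gives $\delta V\le CV|\{v>(1-\delta)V\}|^{p'/N}$.
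\end{proof}

\begin{lemma}\label{ins}
Let $V\ge\sup v$ be balanced, and let $\xi\cup\{(x,\theta)\}$ be a configuration. Let $\ell\ro$ be the distance from $x$ to the other centers and $\partial\Omega$. One can insert a cell at $(x,\theta)$, changing $w$ only in $B_{R\ro}(x)$ and not increasing $v$, with each of the following bounds on the increase of $\E$. In (ii) and (iii), assume that $V\to1$ if $\beta>0$.
\begin{enumerate}
\item[(i)] At most $ChV^p$, with $R=5$.
\item[(ii)] At most $(e_0-c_\sigma)hV^p$, with $R\le R_\sigma$, if $|\theta-\theta_0|+1/\ell\ge\sigma>0$.
\item[(iii)] Either at most $(e_0-c)hV^p$, or at most $(e_0+o(1))hV^p$ with the new state equal to $(1+o(1))V(\theta\Gamma-1)$ on $B_3$.
\end{enumerate}
\end{lemma}

\begin{proof}
The Harnack and gradient estimates in $B_{K-1}$ give $\max_{B_5}v\le(1+C/K)\min_{B_5}v$. So for large $K$ the construction is allowed with $R=5$ and $V'=\max_{B_5}v$. This proves (i).

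Suppose that $\min_{B_3}v<(1-\theta\Gamma(4))V$. Then the same construction has $b'\le(1-c)V$. Since $e_\theta(b)/b^p$ is nondecreasing, the increase is at most $(e_0-c)hV^p$.

Otherwise take $V'=V$ and $R$ large. Then $\psi\le v$ on $B_3$. By Lemma \ref{dip}, $\psi\ge v$ on the other cell boundaries, provided that $2\Gamma(K-1)<\eta$. The bracket in \eqref{cost} is at most
\[
\big(e_\theta(1)+O(R^{-\gamma})+o(1)\big)V^p-\frac1p\int_\Sigma|\nabla\psi|^p.
\]
Letting $R\to\infty$ slowly gives (iii). For (ii), note that $e_\theta(1)<e_0$ for $\theta\ne\theta_0$. If instead $\ell$ is bounded, then $\Sigma$ contains a unit ball inside $B_{\ell+3}$.
\end{proof}

A cell can always be removed by a Lipschitz extension of its boundary values. This increases $\E$ by at most $ChV^p$, for any balanced $V\ge\sup v$. At a well-chosen point, removal lowers the energy.

We will use the following standard fact. A nonnegative $p$-harmonic function $v_\infty$ outside $\overline B_1$ has a finite limit $W$ at infinity, and
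\begin{equation}\label{liou}
|v_\infty-W|+|y||\nabla v_\infty|\le C|y|^{-\gamma},\qquad|y|\ge2.
\end{equation}
This follows from the Harnack inequality on spheres and comparison with the functions $c_1+c_2\Gamma$.

\begin{lemma}\label{del}
Let $V=\sup v$ be balanced, and let $\delta>0$. There is $x_0\in\Omega$, at distance $\gg\ro$ from all centers and from $\partial\Omega$, with the following property. Let $\tilde\xi\subset\xi\cup\{(x_0,\theta_0)\}$ contain $(x_0,\theta_0)$, and let $\tilde w$ be its minimizer. Put $S=1$ if $\beta>0$. If $\beta=0$, put $S=\sup\tilde v$ and assume that $S$ is balanced. Suppose that $\tilde v/S-sv/V\to0$ in measure, where $s\in[1,2]$ is constant. Then the cell at $x_0$ can be removed by a change in $B_{O(\ro)}(x_0)$ that lowers the energy by at least
\[
hS^p\Big[e_0+\frac{\omega\theta_0^{p-1}}p(s^p-1)-C\delta\Big].
\]
\end{lemma}

\begin{proof}
The measure $h\sum\delta_{x_i}+V^{-1}|\nabla(\phi_2v)|\,dx$ has bounded mass. By Lemma \ref{dip} and the weak maximal inequality, we can choose $x_0$ away from $\partial\Omega$ such that $(\phi_2v)(x_0)>(1-\delta)V$ and the maximal function of this measure at $x_0$ is at most $C_\delta$. Then $|x_0-x_i|\ge c_\delta h^{1/N}\gg\ro$. The mean of $\phi_2v/V$ over $B_r(x_0)$ is at least $1-\delta-C_\delta r$.

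Put $u=\phi_2\tilde v/S$, with the cutoffs now taken for $\tilde\xi$, and let $\Theta(r)=\int_{B_r(x_0)}|\nabla u|^p$. For $\ro\le r\le c_\delta$, let $u_r$ be the $p$-harmonic replacement of $u$ in $B_r(x_0)$. Test the equation of $\tilde v$ with $\phi_4(u-u_r)$. On $\{\phi_4\ne1\}$ we have $|\nabla u|\le C/\ro$, and at most $C_\delta r^N/h+1$ centers are involved. Young's inequality and the gradient bound for $u_r$ give, for $r'<r$ and any $\sigma>0$,
\[
\Theta(r')\le C\big[(r'/r)^N+\sigma\big]\Theta(r)+C_{\sigma,\delta}(r^N+h).
\]
Iteration yields $\Theta(r)\le C_\delta(r^{N-1}+h)$. By the Poincar\'e inequality on dyadic balls, the means of $u$ over $B_r(x_0)$ and $B_{R\ro}(x_0)$ differ by at most $C_\delta(r^{1/p'}+R^{1-N/p})$.

In the cell coordinate at $x_0$, the functions $\tilde v/S$ converge in $C^1_{\rm loc}(\R^N\setminus\overline B_1)$ to a function $v_\infty$ as in \eqref{liou}. Letting $\ro\to0$, and then $R\to\infty$ and $r\to0$, we find $W\ge s(1-\delta)$. Now replace $-\tilde w$ in $B_R$ by $\chi_{R/2}\tilde v+(1-\chi_{R/2})\min_{\partial B_R}\tilde v$. The new energy in this ball is $hS^p(O(R^{-\gamma})+o(1))$. The old one is bounded below by \eqref{low}. A large fixed $R$ gives the claim.
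\end{proof}

The next lemma shows that the background is rigid. Its second part uses $\lambda>\lambda_1$.

\begin{lemma}\label{rigid}
Let $V=\sup v$ be balanced. Form $\Omega_2$ with the centers of $\xi$ and possibly one more satisfying \eqref{conf}. Let $|f|\le1$ and $\int_{\Omega_2}v^p|\nabla f|^p=o(V^p)$. Then a subsequence of $f$ converges in measure to a constant $s$. If, in addition, $Q\ge0$ on $W_0^{1,p}(\Omega_2)$ and $h\sum_i\int_{\partial B_2}v^p|f|^p=o(V^p)$, then $s=0$.
\end{lemma}

\begin{proof}
Divide $v$ by $V$. Since $v$ is $p$-superharmonic and $\int|\nabla\phi_1|^p\le Cmh$, the logarithmic Caccioppoli inequality bounds $\nabla\log v$ in $L^p(\Omega_2\cap\Omega')$ for each $\Omega'\Subset\Omega$. Let $\psi=(1-\log v/\log\delta)_+$, with $\delta\to0$ sufficiently slowly. Then $\nabla\psi$ and $\nabla(\psi f)$ tend to $0$ in these spaces.

Extend both functions from each annulus $B_4\setminus B_2$ to $B_4$, with comparable Dirichlet integrals. They then converge to constants in $W^{1,p}_{\rm loc}(\Omega)$. By Lemma \ref{dip}, the limit of $\psi$ is $1$. This proves the first claim.

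Under the additional hypotheses, $h\sum\int_{\partial B_2}|\psi f|^p\to0$. The Poincar\'e inequality on the annuli shows that $\phi_2\psi f\to s$ in $W^{1,p}_{\rm loc}(\Omega)$ as well. Take $\varphi\in C_0^\infty(\Omega)$ with $Q(\varphi)<0$. Then $0\le Q(\varphi\phi_2\psi f)\to|s|^pQ(\varphi)$, so $s=0$.
\end{proof}

We can now choose the number of cells.

\begin{lemma}\label{max}
There are $\ro\to0$ and $m\ge1$, with $mh\le C$, for which the following hold. Let $F^*=F(\xi^*)=\max_{P_m}F$, and let $w^*$ be the minimizer for $\xi^*$.
\begin{enumerate}
\item[(i)] $F^*/\eps\to-\infty$ and $(F^*-\max_{\partial P_m}F)/\eps\to\infty$.
\item[(ii)] $\sup v^*$ is balanced and less than $1+\delta_0$. Uniformly in $i$, $\theta_i^*\to\theta_0$, $b_i^*$ is balanced, and
\[
\int_{B_3}D\big(a_i^*\nabla\Gamma,\nabla(w^*-a_i^*\Gamma)\big)=o(b_i^{*p}).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Call $\xi\in P_m$ \emph{almost maximal} if $F(\xi)\ge F^*-O(\eps)$. Below, $i$ is an arbitrary index depending on $\ro$, and $\ell_i$ is defined as in Lemma \ref{ins}. For the second part of (i), it suffices to show that $\theta_i\to\theta_0$ and $\ell_i\to\infty$ for every almost maximal $\xi$.

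\emph{Case $\beta>0$.} Let $\xi^*$ maximize $F(\xi)-e_0h|\xi|$ among configurations of all sizes, and put $m=|\xi^*|$. Consider any $\xi$ within $O(h)$ of this maximum. Since $F<0$ and $F(\emptyset)\ge-C$, we have $|\xi|h\le C$. We claim that
\begin{equation}\label{amp}
\limsup\,(\sup v)\le1.
\end{equation}

Suppose that $V=\sup v\to s>1$. Let $\tilde\xi=\xi\cup\{(x_0,\theta_0)\}$, with $x_0$ from Lemma \ref{del}. Lemma \ref{ins}(i) gives $F(\tilde\xi)\le F(\xi)+Ch$. So removing the new cell from $\tilde w$ gives a state for $\xi$ with energy $F(\xi)+O(h)$. Put $f=(\tilde v-v)/(\tilde v+v)$. By \eqref{def1} and \eqref{def2},
\[
\int_{\Omega_1}v^p|\nabla f|^p\to0,\qquad h\sum\int_{\partial B_1}v^p|f|^p\to0.
\]
Lemma \ref{basic}(ii) allows us to replace $\partial B_1$ by $\partial B_2$. By Lemma \ref{rigid}, $f$ tends to a constant.

If this constant were nonzero, one of $v,\tilde v$ would lie, in measure, below a fixed fraction of the other. By Lemma \ref{dip}, its supremum would be less than $1+\delta_0$. It would thus be a positive solution of $-\Delta_pu=\lambda u^{p-1}$, and Picone's inequality would give $Q\ge0$ on $W_0^{1,p}(\Omega_2)$. This contradicts Lemma \ref{rigid}. Hence $\tilde v-v\to0$ in measure.

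It follows that $\liminf(\sup\tilde v)\ge s$. Lemma \ref{del}, with $\delta$ small, gives $F(\tilde\xi)\ge F(\xi)+(e_0+c_s)h$. Repeating this a large fixed number of times contradicts maximality. This proves \eqref{amp}. In particular $m\ge1$, since $\sup v=1+\delta_0$ for the empty configuration.

Now let $\xi$ be almost maximal, and let $\xi'$ be $\xi$ without its $i$th pair. By Lemma \ref{ins}(i), \eqref{amp} applies to $\xi'$. Maximality and \eqref{small} give $F(\xi)\ge F(\xi')+(e_0-o(1))h$. Apply Lemma \ref{ins} to $\xi'$ with $V=\max\{1,\sup v'\}$. Part (ii) gives $\theta_i\to\theta_0$ and $\ell_i\to\infty$. Part (iii) gives a state for $\xi$ with energy $F(\xi)+o(h)$ that equals $(1+o(1))(\theta_i\Gamma-1)$ on $B_3$. We use \eqref{def2} in this cell, and \eqref{def1} on $B_3\setminus B_1$ in the cell coordinate. They yield $b_i\to1$ and the last assertion of (ii). Finally, $F^*\le-ch$ by Lemma \ref{basic}(iii).

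\emph{Case $\beta=0$.} Fix a large $m$. Let $\ro$ vary so that $c_1\le mh\le C_1$, keeping $K\ro$, and hence $P_m$, fixed. If $mh=c_1$ is small, the state with all $b_i=0$ and $v=\phi_1\varphi_1/\|\varphi_1\|_\infty$ shows that $F^*\le-c$.

If $mh=C_1$, take $\theta_i=\theta_0$ and centers with separation and covering radius of order $m^{-1/N}$. The Sobolev--Poincar\'e inequality on balls of that size about the centers, with Lemma \ref{basic}(ii), gives
\[
\int_{\Omega_1}v^p\le\frac C{mh}\Big(\int_{\Omega_1}|\nabla v|^p+h\sum b_i^p\Big).
\]
For large $C_1$ it follows that
\[
F^*\ge h\sum b_i^p\big(e_0/4+k_2\theta_0^p\ro^p\log b_i\big)\ge-Ce^{-c\ro^{-p}}.
\]
By continuity we can choose $\ro$ such that
\[
F^*=-\exp\big(-\ro^{-(p+1)/2}\big).
\]
Since $\eps=e^{-c\ro^{-p}}$, we have $F^*/\eps\to-\infty$ as $m\to\infty$.

For every $\xi\in P_m$, the number $V=\sup v$ is balanced, because $-CV\le F(\xi)\le F^*$. Lemma \ref{dip}, a Harnack chain of $O(1/\ro)$ balls and Lemma \ref{basic}(ii) give $b_i\ge e^{-C/\ro}V$. Let $\xi$ be almost maximal. Lemma \ref{basic}(iii) then shows first that $V\to0$, and next that $F(\xi)=o(V^p)$. In particular all $b_i$ are balanced.

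Suppose that $|\theta_i-\theta_0|+1/\ell_i\ge\sigma>0$. Form $\tilde\xi\in P_m$ by replacing the $i$th pair with $(x_0,\theta_0)$ from Lemma \ref{del}, and put $\tilde V=\sup\tilde v$. In $\tilde w$, remove the cell at $x_0$ and insert the $i$th cell by Lemma \ref{ins}(i). The result is a state for $\xi$ with energy at most $Ch\tilde V^p$. Multiply it by $V/\tilde V$. Since $V$ and $\tilde V$ are balanced, its energy becomes $F(\xi)+o(V^p)$. By \eqref{def1} and Lemma \ref{rigid}, the ratio of $\tilde v/\tilde V$ to $v/V$ tends in measure to a constant in $[0,\infty]$. By Lemma \ref{dip}, this constant is $1$.

We may therefore perform the two changes on $\tilde w$ by Lemma \ref{del} and Lemma \ref{ins}(ii) instead. They take place in disjoint balls, so
\[
F^*-O(\eps)\le F(\xi)\le F(\tilde\xi)+(C\delta-c_\sigma)h\tilde V^p\le F^*+(C\delta-c_\sigma)h\tilde V^p.
\]
For small $\delta$ this contradicts \eqref{small}. Hence $\theta_i\to\theta_0$ and $\ell_i\to\infty$.

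Finally, $v/b_i$ converges in $C^1_{\rm loc}(\R^N\setminus\overline B_1)$ to a function as in \eqref{liou}. Use $Wb_i(\theta_i\Gamma-1)$ as a competitor in $B_{R/2}$, joined to $w$ by $\chi_{R/2}$. Its energy in $B_R$ is $hb_i^p(e_0W^p+O(R^{-\gamma})+o(1))$. Here $e_0=\omega\theta_0^{p-1}/p$. So comparison with \eqref{low}, followed by $R\to\infty$, gives the last assertion of (ii).
\end{proof}

From now on $\ro$, $m$ and $\xi^*$ are as in Lemma \ref{max}, and $\Omega_2$ refers to $\xi^*$. On $\partial B_2$ about $x_i^*$, put $X_i=|\nabla v^*|^{p-2}\partial_rv^*/(v^*)^{p-1}$. Lemma \ref{max}(ii) and interior estimates give, uniformly,
\begin{equation}\label{X}
X_i\to2^{1-N}\theta_0^{p-1}(1-\theta_0\Gamma(2))^{1-p}.
\end{equation}
We use $X_i$ to separate the cells from each other. For $u$ vanishing on $\partial\Omega$, put
\[
\mathcal R(u)=\frac1p\int_{\Omega_2}(|\nabla u|^p-\lambda|u|^p)+\frac hp\sum_i\int_{\partial B_2}X_i|u|^p.
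\]
A \emph{local state} at $x_i^*$ is a cell function $bf_{\theta_i^*,z}$, continued by some $-v\le0$ in $W^{1,p}(B_2\setminus B_1)$. Its energy is
\[
J_i^0=b^pG(\theta_i^*,z)-g(\theta_i^*b)+\frac1p\int_{B_2\setminus B_1}(|\nabla v|^p-\lambda\ro^pv^p)-\frac1p\int_{\partial B_2}X_iv^p.
\]

\begin{lemma}\label{split}
We have $\mathcal R\ge0$, $F^*=h\sum J_i^0(w^*)$, and
\begin{equation}\label{coer}
\|u\|_{L^{p^*}(\Omega_2)}^p\le C\mathcal R(u)+Ch\sum_i\int_{\partial B_2}|u|^p.
\end{equation}
Every local state $w$ with $b_i^*/2\le b\le2b_i^*$ satisfies
\[
J_i^0(w)\ge J_i^0(w^*)+c\tau b_i^{*p}(b/b_i^*-1)^2.
\]
\end{lemma}

\begin{proof}
Since $-\Delta_pv^*=\lambda(v^*)^{p-1}$, Picone's inequality gives $\mathcal R\ge0=\mathcal R(v^*)$. The formula for $F^*$ follows.

If \eqref{coer} fails, there are $u\ge0$ for which its left side is $1$ and both terms on the right tend to $0$. Then $\int_{\Omega_2}(|\nabla u|^p-\lambda u^p)\to0$. Extending $u$ across the balls and using the Sobolev inequality, we get $\|u\|_p\ge c$. The functional $\mathcal R$ is convex in $u^p$, so \eqref{def1} holds for $v=v^*/\sup v^*$ and $\hat v=u$. Lemma \ref{rigid} now gives $u/(u+v)\to0$ in measure. Hence $u\to0$ in $L^p$, a contradiction.

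For the last claim we may assume that $w$ is Lipschitz outside $B_1$. Extend it to a nonpositive function, Lipschitz on $B_3\setminus B_1$ and equal to $w^*$ outside $B_3$. Let $w_\sigma$ be the segment from $w^*$ to $w$ in the convex variables. It consists of states for small $\sigma$, because $\sup v^*<1+\delta_0$. By the equation of $v^*$, the right derivatives of $\E(w_\sigma)$ and $hJ_i^0(w_\sigma)$ at $0$ agree. So both are nonnegative. The claim follows from the convexity of $J_i^0$ and the second derivative of $-g$ in $b^p$.
\end{proof}

We now return to $\Phi$. Put $\hU_a=U_a+\chi_{1/8}(a\Gamma-U_a)$ and $\nu=t^{p^*-p}\ro^p=c\,\eps^{p'}$. For $u=\hU_a+Z$, define
\begin{gather*}
D_*(Z)=\frac\nu{p^*}\big[u_+^{p^*}-\hU_a^{p^*}-p^*\hU_a^{p^*-1}Z\big],\qquad\Lambda(s,Z)=\frac{\lambda\ro^p}p\big(|s+Z|^p-s^p\big),\\
\I(Z)=D(\nabla\hU_a,\nabla Z)-D_*(Z)-\Lambda(\hU_a,Z),\\
\I_0(Z)=D(a\nabla\Gamma,\nabla Z)-\Lambda(a\Gamma,Z).
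\end{gather*}
Let $R\in\{1,2\}$. Expand about $\hU_a$ and use $-\Delta_pU_a=\nu U_a^{p^*-1}$. The contribution of $|y|<R$ to $\Phi(tu)$ is then $c^*$ plus $t^ph$ times
\begin{equation}\label{exp}
\int_{B_R}\I(Z)+T_R(a\Gamma+Z)-g(a)-\frac{\lambda\ro^p}p\int_{B_R\setminus B_1}(a\Gamma)^p+O(\eps^{p'}a^p),
\end{equation}
provided that $Z=O(a)$ in $L^1(B_R\setminus B_{1/8})$. The error does not depend on $Z|_{B_{1/8}}$. With $\I_0$ in place of $\I$ and no error, \eqref{exp} is the model energy of $a\Gamma+Z$ in $B_R$, divided by $h$. Put
\[
\mathfrak e=|a\nabla\Gamma|^{p-2}\big(|\nabla Z|^2+Z^2/|y|^2\big).
\]

\begin{lemma}\label{comp}
Let $a\Gamma+Z$ be a cell function with $0<a\le1$, and fix $L\ge1$. Then
\[
\int_{B_1\setminus B_{L\eps_a}}|\I(Z)-\I_0(Z)|+\int_{B_{2L\eps_a}}\big(|\I_0(Z)|+|\I(\chi_{L\eps_a}Z)|\big)\le C\eps a^p.
\]
The same bound holds separately for the terms $D$, $D_*$ and $\Lambda$.
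\end{lemma}

\begin{proof}
We have $|Z|+|y||\nabla Z|\le Ca\Gamma$, and $\int\mathfrak e/|y|\le Ca^p$ by \eqref{hardy}. For $|y|\ge\eps_a$, the function $\hU_a$ and its gradient are comparable to $a\Gamma$ and its gradient, with relative error $O((\eps_a/|y|)^{p'})$. There we also have $D_*\le C(\eps_a/|y|)^{p'}\mathfrak e$. So all the integrands are bounded by
\[
C\min\{1,\eps/|y|\}\big(\mathfrak e+\ro^p(a\Gamma)^{p-1}|Z|\big).
\]
The first part contributes $C\eps a^p$. By the Cauchy--Schwarz inequality, the second contributes at most
\[
C\ro^pa^p\Big(\int_0^1\min\{1,\eps/r\}^2r^{p-\beta}dr\Big)^{1/2}\le C\ro^p\eps^{1-\beta/2}a^p\le C\eps a^p.\qedhere
\]
\end{proof}

The next lemma gives the matching lower bound. Fix $i$ and $b\in[b_i^*/2,2b_i^*]$, and put $a=\theta_i^*b$. Let $\mathcal Z_i(b)$ be the set of $Z\in W^{1,p}(B_2)$ such that $Z(\eps_a\,\cdot)$ satisfies \eqref{orth} and
\[
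(Z)_A=-b,\qquad\mathcal D(Z):=\int_{B_2}D(\nabla\hU_a,\nabla Z)\le b^p.
\]
Let $J_i(Z)$ be the exact quantity \eqref{exp} for $R=2$, minus $\frac1p\int_{\partial B_2}X_i|\hU_a+Z|^p$.

\begin{lemma}\label{cell}
If $M$ is large, there is a local state $w$, with the same $b$, such that $\inf_{\mathcal Z_i(b)}J_i\ge J_i^0(w)-C\eps$. If $Z\in\mathcal Z_i(b)$ and $\mathcal D(Z)=b^p$, then $J_i(Z)\ge\inf J_i+cb^p$. The constants are uniform in $i$ and $b$.
\end{lemma}

\begin{proof}
Take any sequence of choices of $i$ and $b$. Divide functions by $b$ and energies by $b^p$. Thus we may take $b=1$ and $a=\theta=\theta_i^*$, while keeping the core radius $\epsilon=\eps_a\le\eps$. Both $\ro^p\epsilon^{-\beta}$ and $\ro^p\int_{B_2}\hU_a^p$ are bounded. We abbreviate $D(\nabla\hU_a,\nabla Z)$ to $D$.

\emph{Step 1: coercivity.} The set $\mathcal Z_i$ is bounded in $W^{1,p}(B_2\setminus B_r)$ for each fixed $r$. By \eqref{hardy},
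\begin{equation}\label{H1}
\int_{B_2\setminus B_\epsilon}|y|^{-N-\gamma}d(|y|^\gamma Z)\le C.
\end{equation}
Among the first $n$ dyadic annuli in $B_{1/8}$, choose one, $B_{2r}\setminus B_r$, on which this integral and $\int D$ are $O(1/n)$. After rescaling, Lemma \ref{gap} applies to $(1-\chi_r)Z$, since energies are multiplied by $c\epsilon^\gamma$. Outside $B_r$ the integral of $D_*$ tends to $0$. Letting $n\to\infty$ slowly, we get
\[
\int_{B_2}D_*\le(1-\kappa)\mathcal D(Z)+o(1).
\]
Also $\ro^p\int|Z|^p\to0$. Outside $B_\epsilon$, this follows from \eqref{H1} and $|Z|^p\le\sigma\hU_a^p+C_\sigma(\hU_a+|Z|)^{p-2}Z^2$. In $B_\epsilon$, it follows from the Sobolev inequality for the rescaled $(1-\chi_r)Z$. Hence $\int|\Lambda|\to0$. Now Lemma \ref{supp} and \eqref{X} give
\[
J_i(Z)\ge J_i(-\chi_{L_0\epsilon})+\tfrac\kappa2\mathcal D(Z)-o(1).
\]
Since $-\chi_{L_0\epsilon}\in\mathcal Z_i$, this proves the second claim.

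The infimum is attained. Indeed, let $Z_j\rightharpoonup Z$, and let $s$ be the limit of $\|\nabla(Z_j-Z)\|_p$ in the scale of $U$, so that $s$ is small. The Dirichlet term gains at least $cs^{\max\{2,p\}}$. By the Brezis--Lieb lemma, the critical term loses at most $Cs^{p^*}$. So $J_i$ is weakly lower semicontinuous on $\mathcal Z_i$. Let $Z$ be a minimizer. Then $\mathcal D(Z)\to0$.

\emph{Step 2: pointwise bounds.} Outside $\overline B_{L_0\epsilon}$, the function $u=\hU_a+Z$ solves
\[
-\Delta_pu=c_\theta\epsilon^{p'}u_+^{p^*-1}+\lambda\ro^p|u|^{p-2}u+\mu1_A.
\]
Testing with a fixed function shows that the multiplier $\mu$ is bounded. By \eqref{H1}, $\mathcal D(Z)\to0$ and the Poincar\'e inequality, $r^\gamma(Z(r\,\cdot)+1)\to0$ in $W^{1,p}(B_2\setminus B_{1/2})$, uniformly for $2L_0\epsilon\le r\le1$. So the functions $r^\gamma u(r\,\cdot)$ have equi-integrable $p^*$th powers there. They solve equations of the same form with bounded coefficients. Moser iteration (as in \cite{GV}) and the interior $C^{1,\alpha}$ estimate give
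\begin{equation}\label{pt}
|Z+1|+|y||\nabla Z|=o(\Gamma)\quad\text{uniformly for }2L_0\epsilon\le|y|\le3/2.
\end{equation}

\emph{Step 3: decay toward the core.} Let $\sigma>0$ be small. Choose $L_1$ large and $r_0<1/16$ small in terms of $\sigma$. By \eqref{pt}, $|Z|+|y||\nabla Z|\le\sigma\theta\Gamma$ for $2L_0\epsilon\le|y|\le2r_0$. Put
\[
\psi=\min\{1,L_1\epsilon/|y|\},\qquad T=\int_{B_{r_0}}\psi D.
\]
In this step $c$ and $C$ are independent of $\sigma,L_1,r_0$, while $O(\epsilon)$ may depend on them. By \eqref{hardy},
\begin{equation}\label{H2}
\int_{B_{r_0}\setminus B_{2L_0\epsilon}}\psi\mathfrak e\le CT+O(\epsilon).
\end{equation}
We compare $Z$ with $\tilde Z=(1-(1-\chi_{r_0})\psi)Z$. This function vanishes on $B_{L_1\epsilon}$ and, by \eqref{H2}, belongs to $\mathcal Z_i$. The region $|y|>r_0$ contributes $O(\epsilon)$ to $J_i(Z)-J_i(\tilde Z)$.

Choose a dyadic annulus between the radii $\sqrt{L_1}\,\epsilon$ and $L_1\epsilon$ that carries at most a fraction $\sigma$ of the integral in \eqref{H2}. Cut $Z$ off there and apply Lemma \ref{gap}. Beyond its inner radius, $D_*\le C(\epsilon/|y|)^{p'}\mathfrak e\le\sigma\psi\mathfrak e$. Thus
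\begin{equation}\label{a}
\int_{B_{r_0}}D_*(Z)\le(1-\kappa)\int_{B_{L_1\epsilon}}D+C\sigma T+O(\epsilon).
\end{equation}

On $A'=B_{r_0}\setminus B_{L_1\epsilon}$, let $\mathbb A$ be the Hessian of $\frac1p|X|^p$ at $\theta\nabla\Gamma$, and put $\phi=1-\psi$. Taylor's formula gives
\[
D-D(\nabla\hU_a,\nabla\tilde Z)=\tfrac12\mathbb A\nabla Z\cdot\nabla Z-\tfrac12\mathbb A\nabla(\phi Z)\cdot\nabla(\phi Z)+O(\sigma\psi\mathfrak e).
\]
After an integration by parts, the integral of the two quadratic terms is
\[
\frac12\int_{A'}\big[(1-\phi^2)\mathbb A\nabla Z\cdot\nabla Z+\phi Z^2\operatorname{div}(\mathbb A\nabla\phi)\big]+O(\epsilon).
\]
Here $\operatorname{div}(\mathbb A\nabla\phi)=(p-1)\theta^{p-2}r^{1-N}(r^{\gamma+1}\phi')'\ge0$, because $\gamma>1$. Therefore
\begin{equation}\label{b}
\int_{A'}\big[D-D(\nabla\hU_a,\nabla\tilde Z)\big]\ge c\int_{A'}\psi D-C\sigma T-O(\epsilon).
\end{equation}

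The $\Lambda$ terms differ by at most $C\ro^p\psi(\hU_a+|Z|)^{p-1}|Z|$. Outside $B_{2L_0\epsilon}$, this is at most $\sigma\psi\mathfrak e+C_\sigma\ro^{2p}\psi|y|^p\Gamma^p$. The last term has integral $O(\ro^{2p}\epsilon^{1-\beta})=O(\epsilon)$. For the core, put $\zeta=\epsilon^\gamma Z(\epsilon\,\cdot)$ and $\bar p=\max\{2,p\}$. By \eqref{H2},
\[
\|\zeta\|_{W^{1,p}(B_{4L_0})}^{\bar p}\le\epsilon^\gamma(CT+O(\epsilon)).
\]
The core contributes at most $C\ro^p\epsilon^{-\beta}\|\zeta\|_p$. By Young's inequality this is at most $\sigma T+O(\epsilon)$, since $\gamma\ge\bar p-1$.

Combining these bounds with \eqref{a} and \eqref{b}, we obtain
\[
0\ge J_i(Z)-J_i(\tilde Z)\ge(c-C\sigma)T-O(\epsilon).
\]
So $T=O(\epsilon)$. By \eqref{H2} and \eqref{pt}, $\int_{B_1\setminus B_{L_1\epsilon}}\mathfrak e/|y|$ is bounded by a constant depending only on $N,p,\lambda,\theta_0$.

\emph{Step 4: the local state.} Put $w=\theta\Gamma-1+\chi_{L_1\epsilon}(Z+1)$. By \eqref{pt} and the last bound, $w|_{B_1}$ is a cell function if $M$ exceeds a constant depending only on $N,p,\lambda,\theta_0$. This fixes $M$. By Step 3, $\int_{B_{2L_1\epsilon}}|\I(Z)|=O(\epsilon)$. Outside this ball, $w-\theta\Gamma=Z$. On $B_2\setminus B_1$ the critical term is $O(\epsilon^{p'})$, and replacing $w$ by $-|w|$ there does not change the other terms. Lemma \ref{comp} now gives $J_i(Z)\ge J_i^0(w)-C\eps$.
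\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T3}]
We work with $\widetilde\Phi(u)=t^{-p}(\Phi(tu)-mc^*)$, and we link a finite-dimensional family with a set of the same codimension.

\emph{The family.} Fix $L\ge2L_0$ large and put $\varphi=(U-U(L))_+$. The second derivative of $\int(\frac1p|\nabla u|^p-\frac1{p^*}u_+^{p^*})$ at $U$ in the direction $\varphi$ is negative. So the value at $U+s\varphi$ is at most $c^*-cs^2$ for $|s|\le s_0$, with some fixed $s_0>0$. Let $\mathcal P$ be the compact space of unordered $m$-tuples $(x_i,\theta_i,s_i)$ with $\xi\in P_m$ and $|s_i|\le s_0$. Let $\partial\mathcal P$ be the part where $\xi\in\partial P_m$ or some $|s_i|=s_0$. Its complement is a manifold of dimension $(N+2)m$.

Write the minimizer for $\xi$ as $a_i\Gamma+Z_i$ in the $i$th cell. Define $u_{\xi,s}$ to be this minimizer outside the cells, and
\[
u_{\xi,s}=\hU_{a_i}+\chi_{L\eps_{a_i}}Z_i+s_i\big(U_{a_i}-U_{a_i}(L\eps_{a_i})\big)_+
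\]
inside them. By Lemma \ref{basic}(iv), this is a continuous map $\mathcal P\to W_0^{1,p}(\Omega)$. The last summand changes \eqref{exp} by at most $-c\eps^{-\gamma}s_i^2+C|s_i|$. So Lemma \ref{comp} and $mh\le C$ give
\begin{equation}\label{upper}
\widetilde\Phi(u_{\xi,s})\le F(\xi)+C\eps-ch\eps^{-\gamma}\sum s_i^2.
\end{equation}

\emph{The linking set.} For $u\in W_0^{1,p}(\Omega)$, define in the coordinate at $x_i^*$
\[
b_i(u)=\frac{-(u)_A}{1-\theta_i^*(\Gamma)_A},\qquad a_i(u)=\theta_i^*b_i(u),\qquad Z_i(u)=u-\hU_{a_i(u)}.
\]
Let $\mathcal O$ be the open set where, for all $i$,
\[
b_i^*/2<b_i(u)<2b_i^*,\qquad\mathcal D(Z_i(u))<b_i(u)^p,\qquad\|u\|_{L^{p^*}(\Omega_2)}<R_1.
\]
The first two conditions bound $h\sum\int_{\partial B_2}|u|^p$. By \eqref{coer}, we can fix $R_1>\|v^*\|_{p^*}$ so that $\mathcal R(u)\ge1$ when $u\in\overline{\mathcal O}$ has $L^{p^*}(\Omega_2)$ norm $R_1$. Let $\Pi:\overline{\mathcal O}\to\R^{(N+2)m}$ consist of the integrals \eqref{orth} for the functions $Z_i(u)$, each rescaled so that $U_{a_i(u)}$ becomes $U$. If $\Pi(u)=0$, then $Z_i(u)\in\mathcal Z_i(b_i(u))$ and
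\[
\widetilde\Phi(u)=h\sum J_i(Z_i(u))+\mathcal R(u)-\frac{t^{p^*-p}}{p^*}\int_{\Omega_2}u_+^{p^*}.
\]
By Lemmas \ref{split} and \ref{cell} and by \eqref{small}, this is at least $F^*-C\eps$. If also $u\in\partial\mathcal O$, the bound improves by $c\tau h\min_ib_i^{*p}\gg\eps$.

Put $c_\pm=F^*\pm C_2\eps$, with $C_2$ large. Using \eqref{upper} and Lemma \ref{max}(i), we have shown that
\begin{equation}\label{geom}
\begin{gathered}
\max_{\partial\mathcal P}\widetilde\Phi(u_{\xi,s})<c_-\le\inf_{\Pi^{-1}(0)}\widetilde\Phi,\\
\max_{\mathcal P}\widetilde\Phi(u_{\xi,s})\le c_+<\inf_{\Pi^{-1}(0)\cap\partial\mathcal O}\widetilde\Phi,\qquad-C\le c_-<c_+<0.
\end{gathered}
\end{equation}

\emph{The degree.} By Lemmas \ref{max}(ii) and \ref{comp}, $u_{\xi^*,0}$ lies in $\mathcal O$, and $\Pi(u_{\xi^*,0})=0$. Conversely, let $u=u_{\xi,s}\in\overline{\mathcal O}$. On $B_{2\ro}(x_i^*)$, the function $tu$ is within $o(1)$, in the Dirichlet norm, of the bubble with center $x_i^*$ and scale $\ro\eps_{a_i(u)}$. This ball meets at most one cell of $\xi$. Up to another $o(1)$, the function $tu$ is there the rescaled copy of $U+s_j\varphi$ belonging to that cell, or zero if there is none. So the cell exists, and we label it $i$. Moreover, the quantities
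\[
s_i,\qquad l_i=\log\frac{a_i}{a_i(u)},\qquad y_i=\frac{x_i-x_i^*}{\ro\eps_{a_i(u)}}
\]
are uniformly $o(1)$.

On the ball that enters \eqref{orth}, the rescaled $u$ is then exactly a translate and dilate of $U+s_i\varphi$. Hence the $i$th block of $\Pi$ is $\Xi(s_i,l_i,y_i)$, for a fixed $C^1$ map $\Xi$ with $\Xi(0)=0$. As $L\to\infty$, the derivative $\Xi'(0)$ tends to the Gram matrix of the $Y_l$ on $B_{L_0}$, up to nonzero factors in the columns. So $\Xi$ is a local diffeomorphism for our large $L$.

Now $y_i$ is a positive multiple of $x_i-x_i^*$. When $x_i=x_i^*$,
\[
l_i=\log\frac{\theta_i(1-\theta_i^*(\Gamma)_A)}{\theta_i^*(1-\theta_i(\Gamma)_A)},
\]
which has the sign of $\theta_i-\theta_i^*$. Thus $(\xi^*,0)$ is the only zero of $\Pi(u_{\xi,s})$. Near it, the linear homotopy from $(s_i,l_i,y_i)_i$ to $(s_i,\theta_i-\theta_i^*,x_i-x_i^*)_i$ has no other zero. The degree modulo $2$ is therefore $1$.

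\emph{Conclusion.} Suppose that $\widetilde\Phi$ has no Cerami sequence at any level in $[c_-,c_+]$. The deformation lemma moves the family into $\{\widetilde\Phi<c_-\}$ without increasing $\widetilde\Phi$. By \eqref{geom}, no zero of $\Pi$ occurs on $\partial\mathcal P$ or on $\partial\mathcal O$ during this deformation, and none remains at the end. This contradicts the homotopy invariance of the degree modulo $2$.

Hence $\Phi$ has a Cerami sequence at a level $mc^*-\delta_\ro$, with $0<\delta_\ro\le Ct^p\to0$. By Proposition \ref{quant}, problem \eqref{P} has a solution $u_\ro$ with
\[
\Phi(u_\ro)\equiv-\delta_\ro\pmod{c^*}.
\]
These residues are nonzero and take infinitely many values as $\ro\to0$. So there are infinitely many nontrivial solutions.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{Ad} Adimurthi, Existence of positive solutions of the semilinear Dirichlet problem with critical growth for the $n$-Laplacian, \emph{Ann. Scuola Norm. Sup. Pisa} 17 (1990).

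\bibitem{AH} W. Allegretto and Y. X. Huang, A Picone's identity for the $p$-Laplacian and applications, \emph{Nonlinear Anal.} 32 (1998).

\bibitem{AP} A. Ambrosetti and G. Prodi, On the inversion of some differentiable mappings with singularities between Banach spaces, \emph{Ann. Mat. Pura Appl.} 93 (1972).

\bibitem{BN} H. Brezis and L. Nirenberg, Positive solutions of nonlinear elliptic equations involving critical Sobolev exponents, \emph{Comm. Pure Appl. Math.} 36 (1983).

\bibitem{CR} M. Calanchi and B. Ruf, Elliptic equations with one-sided critical growth, \emph{Electron. J. Differential Equations} (2002).

\bibitem{CPS} G. Cerami, D. Passaseo and S. Solimini, Infinitely many positive solutions to some scalar field equations with nonsymmetric coefficients, \emph{Comm. Pure Appl. Math.} 66 (2013).

\bibitem{CM} D. Cioranescu and F. Murat, Un terme \'etrange venu d'ailleurs, \emph{Coll\`ege de France Seminar}, Vol. II, Pitman, 1982.

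\bibitem{CW} M. Clapp and T. Weth, Multiple solutions for the Brezis--Nirenberg problem, \emph{Adv. Differential Equations} 10 (2005).

\bibitem{dFY} D. G. de Figueiredo and J. Yang, Critical superlinear Ambrosetti--Prodi problems, \emph{Topol. Methods Nonlinear Anal.} 14 (1999).

\bibitem{DL} M. Degiovanni and S. Lancelotti, Linking solutions for $p$-Laplace equations with nonlinearity at critical growth, \emph{J. Funct. Anal.} 256 (2009).

\bibitem{DS} J. I. D\'\i az and J. E. Sa\'a, Existence et unicit\'e de solutions positives pour certaines \'equations elliptiques quasilin\'eaires, \emph{C. R. Acad. Sci. Paris} 305 (1987).

\bibitem{FZ} A. Figalli and Y. R.-Y. Zhang, Sharp gradient stability for the Sobolev inequality, \emph{Duke Math. J.} 171 (2022).

\bibitem{GV} M. Guedda and L. V\'eron, Quasilinear elliptic equations involving critical Sobolev exponents, \emph{Nonlinear Anal.} 13 (1989).

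\bibitem{HLWW} R. He, X. Liu, J. Wei and Y. Wu, A refined blow-up analysis of the Brezis--Nirenberg equation and its application: the one-bubble case for $N\ge4$, arXiv:2607.11132.

\bibitem{Li} G. M. Lieberman, Boundary regularity for solutions of degenerate elliptic equations, \emph{Nonlinear Anal.} 12 (1988).

\bibitem{LNW} F.-H. Lin, W.-M. Ni and J. Wei, On the number of interior peak solutions for a singularly perturbed Neumann problem, \emph{Comm. Pure Appl. Math.} 60 (2007).

\bibitem{MW} C. Mercuri and M. Willem, A global compactness result for the $p$-Laplacian involving critical nonlinearities, \emph{Discrete Contin. Dyn. Syst.} 28 (2010).

\bibitem{PYZ} K. Perera, Y. Yang and Z. Zhang, Asymmetric critical $p$-Laplacian problems, arXiv:1602.01071.

\bibitem{Sc} B. Sciunzi, Classification of positive $\mathcal D^{1,p}(\R^N)$-solutions to the critical $p$-Laplace equation in $\R^N$, \emph{Adv. Math.} 291 (2016).

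\bibitem{To} P. Tolksdorf, Regularity for a more general class of quasilinear elliptic equations, \emph{J. Differential Equations} 51 (1984).

\bibitem{Ve} J. V\'etois, A priori estimates and application to the symmetry of solutions for critical $p$-Laplace equations, \emph{J. Differential Equations} 260 (2016).

\bibitem{WY} J. Wei and S. Yan, Infinitely many solutions for the prescribed scalar curvature problem on $\mathbb S^N$, \emph{J. Funct. Anal.} 258 (2010).

\bibitem{YP} Y. Yang and K. Perera, $N$-Laplacian problems with critical Trudinger--Moser nonlinearities, arXiv:1406.6242.

\end{thebibliography}

\end{document}
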